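# Regular intersection emptiness for graph problems: weaker hypotheses and tight complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolf and Fernau gave three conditions on a graph problem under which one can decide whether a finite automaton accepts an encoding of a positive instance. For two of the conditions we remove most of the hypotheses and, for problems in NP, improve "decidable" to "in NP". For the third we show that the right bound is NEXP. We add a fourth criterion, also giving membership in NP, for problems defined by degree, connectivity, acyclicity and linear counting constraints. The regular intersection versions of six problems that Wolf and Fernau left unresolved turn out to be NP-complete. Finally, it is undecidable whether an automaton accepts a maximal planar graph.

## 1. Introduction

We use the encoding of Wolf and Fernau [WF]. The word

\[
\triangleright 1^k\$\ \prod_{i=1}^m \triangleright a^{x_i}\#\triangleright a^{y_i}\$
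\]

encodes the instance \((G,k)\). The vertices of \(G\) are the numbers \(x_i,y_i\in\mathbb N=\{0,1,\dots\}\). Its edges are the pairs \(\{x_i,y_i\}\) with \(x_i\ne y_i\). Put \(\|G\|=|V(G)|+|E(G)|\).

A *problem* \(P\) is an isomorphism-invariant set of instances, called *positive*. The complexity of \(P\) is measured with \(k\) in unary. An automaton *accepts* an instance if it accepts some encoding of it. The problem \(\operatorname{int}(P)\) asks whether a given nondeterministic finite automaton \(M\) accepts a positive instance. Throughout, \(n\) is the number of states of \(M\).

### Previous results

Five graph operations are used in [WF]:

- *merge*: identify two vertices;
- *add-leaf*: attach a new leaf to a vertex;
- *separate*: delete an edge and attach a new leaf to one of its ends;
- *edge deletion*;
- *vertex deletion*.

The problem \(P\) has the *leaf property* if there is a function \(f\) such that \((G,k)\in P\) whenever \(G\) has \(f(k)\) pairwise non-adjacent leaves.

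The main theorem of [WF] (Theorem 21) assumes that \(P\) is decidable and that \(k\) is "nice". This means that \(k\) is a lower bound, or an upper bound that is always met when \(k\ge\|G\|\), or irrelevant. The theorem states that \(\operatorname{int}(P)\) is decidable in each of these cases:

- **(a)** \(P\) is closed under merge.
- **(b)** \(P\) has the leaf property, \(P\) is closed under separate and add-leaf, and \(k\) is a lower bound.
- **(c)** \(P\) is closed under separate, add-leaf, edge deletion and vertex deletion.

Diekert, Fernau and Wolf [DFW] later described the structure of regular families of graphs, without the parameter \(k\). They proved that monadic second-order satisfiability is decidable on such families when the tree-width is bounded. They also proved decidability for several individual properties, including perfect matching and Hamiltonicity. On the remaining families they showed that first-order logic is undecidable, but gave no natural undecidable property.

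Rubtsov and Vyalyi [RV] showed that specially constructed isomorphism-invariant properties can have arbitrary complexity, up to polynomial-space reductions. To my knowledge, no general NP upper bound was known.

### New results

Call \(P\) *tame* if one of the following holds:

- **(T1)** \((G,k+1)\in P\) always implies \((G,k)\in P\).
- **(T2)** For every \(G\), membership of \((G,k)\) in \(P\) is the same for all \(k\ge\|G\|\).

If \(k\) is nice, then \(P\) is tame.

Write \(A\le_{\rm NP}B\) if there is a nondeterministic polynomial-time machine such that \(x\in A\) exactly when some branch on input \(x\) outputs a member of \(B\). In that case, if \(B\) is decidable, in PSPACE or in NP, then so is \(A\).

**Theorem 1.** In (a)–(c), let \(P\) be tame.

- **(a)** Suppose \(P\) is closed under merge. If \(M\) accepts a positive instance, then it accepts one with \(\|G\|+k\le 2^{O(\sqrt{n\log n})}\). Hence \(P\in\mathrm{NP}\) implies \(\operatorname{int}(P)\in\mathrm{NEXP}\).
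- **(b)** If \(P\) has the leaf property, then \(\operatorname{int}(P)\le_{\rm NP}P\).
- **(c)** If \(P\) is closed under vertex deletion, then \(\operatorname{int}(P)\le_{\rm NP}P\).
- **(d)** If \(P\) is *local* in the sense of Section 4, then \(\operatorname{int}(P)\in\mathrm{NP}\).

Parts (a)–(c) imply the theorem of [WF]. In case (a), the bound in [WF] was \(2^{n^2}\) vertices. Every \(P\) reduces to \(\operatorname{int}(P)\) through one-word automata. So in cases (b)–(d), if \(P\) is NP-complete, then so is \(\operatorname{int}(P)\).

The next theorem shows the limits of these criteria.

**Theorem 2.**

- **(i)** There is a merge-closed \(P\in\mathrm{NP}\), independent of \(k\), such that \(\operatorname{int}(P)\) is NEXP-complete.
- **(ii)** Let \(O\) be a subset of the five operations. Then \(\operatorname{int}(P)\) is decidable for all decidable tame \(P\) closed under \(O\) if and only if \(O\) contains merge or vertex deletion.
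- **(iii)** It is undecidable whether \(M\) accepts a maximal planar graph. Moreover, \(\operatorname{int}(P_1\cap P_2)\) is undecidable when \(P_1\) is planarity and \(P_2\) is a suitable local problem.

**Corollary 3.** The problem \(\operatorname{int}(P)\) is in NP for every \(P\) in Table 1 of [WF], and for Perfect Matching. It is NP-complete for Hamiltonian Cycle and Clique. It is also NP-complete for the following problems, left unresolved in [WF]: Tree, Large Vertex Degree, Max-Leaf Spanning Tree, \(\ell\)-Path Cover (\(\ell\ge3\)), Connected Feedback Vertex Set and Connected Feedback Edge Set.

Lemma 4 below is a polynomial-size version of the structure theorem of [DFW]. Mere decidability in (b) and (c) could also be extracted from their work. The main new contributions are the complexity bounds, criterion (d), and parts (i) and (iii) of Theorem 2.

## 2. Frames

For a state \(q\), let \(K_q\) be the set of \(k\) such that \(\triangleright1^k\$\) leads from the initial state to \(q\).

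A *move* from \(p\) to \(q\) is a triple of states \(t=(p,r,q)\). Let \(X_t\) be the set of \(x\) such that \(\triangleright a^x\#\) leads from \(p\) to \(r\). Let \(Y_t\) be the set of \(y\) such that \(\triangleright a^y\$\) leads from \(r\) to \(q\).

A *step* is a triple \((t,x,y)\) with \(x\in X_t\) and \(y\in Y_t\). A *run from \(q\)* is a sequence of steps whose moves form a walk from \(q\) to a final state. Its pairs \((x,y)\) define a graph. Thus \(M\) accepts \((G,k)\) exactly when \(G\) is the graph of a run from some \(q\) with \(k\in K_q\).

**Periodicity.** We use two classical facts.

- An \(n\times n\) Boolean matrix \(B\) satisfies \(B^{x+p}=B^x\) for all \(x\ge n^2\), where \(p\) is the least common multiple of the periods of the nontrivial strong components of its digraph [Sch].
- Positive integers with sum at most \(n\) have least common multiple at most \(2^{O(\sqrt{n\log n})}\) [Lan].

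Let \(\pi\) be the product of the numbers \(p\) for the transition matrices of the letters \(a\) and \(1\). It is computable in polynomial time, and \(\pi\le2^{O(\sqrt{n\log n})}\).

Call a number *small* if it is less than \(n^2\), and *large* otherwise. Each small number forms its own *class*. The large numbers are divided into classes by their residue modulo \(\pi\). The sets \(K_q,X_t,Y_t\) are unions of classes. Membership of a binary number in any of them can be tested in polynomial time by repeated squaring.

**Frames.** A *frame* is a run with at most \(n^4\) steps. We write \(q\) for its start state, \(G_0\) for its graph and \(V_0\) for its vertex set. A move is *free* if it lies on a closed walk consisting of moves used by the frame.

For free \(t\), the sets \(X_t\times Y_t\) and \(Y_t\times X_t\) are *rectangles*, and \(X_t,Y_t\) are *sides*. Every side meets \(V_0\). Numbers \(u,v\) are *linked*, written \(u\approx v\), if \((u,v)\) lies in a rectangle.

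An instance \((G,k)\) *fits* the frame if:

- \(k\in K_q\) and \(G_0\subseteq G\);
- the ends of every edge of \(G\) that is not in \(G_0\) are linked;
- every isolated vertex \(v\) of \(G\) outside \(V_0\) satisfies \(v\approx v\).

In particular, every vertex outside \(V_0\) then lies in a side.

**Lemma 4.** \(M\) accepts \((G,k)\) if and only if \((G,k)\) fits some frame.

*Proof.* Take a run for \((G,k)\) and mark the first occurrence of each move. In each maximal block of unmarked steps, delete closed subwalks until at most \(n-1\) steps remain. There are at most \(n^3\) marks, and the first step is marked. So the result is a frame, and it uses all moves of the original run.

Each deleted step repeats an earlier move. That move therefore lies on a closed walk and is free. Hence \((G,k)\) fits this frame.

Conversely, let \((G,k)\) fit a frame. Each edge outside \(G_0\), and each isolated vertex outside \(V_0\), is represented by a step with a free move. Complete that step to a closed walk using steps of the frame. Insert this walk at a point where the frame visits its start state. Doing so for all such edges and vertices gives a run with graph \(G\). ∎

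A class-preserving permutation of \(\mathbb N\) maps frames to frames and preserves fitting. We may therefore assume that any \(h\) chosen vertices have names below \(n^2+\pi h\). Guessing a frame and binary names for the vertices gives the following.

**Lemma 5.** Given \(M\) and \((G,k)\), deciding whether \(M\) accepts an isomorphic copy of \((G,k)\) is in NP. ∎

Say that \(P\) has *small witnesses* if every \(M\) that accepts a positive instance accepts one with \(\|G\|+k\le n^{O(1)}\). By Lemma 5, small witnesses imply \(\operatorname{int}(P)\le_{\rm NP}P\).

**Lemma 6.** Let \(P\) be tame and let \((G,k)\in P\) fit a frame. Then some \((G,k')\in P\) with \(k'\le\|G\|+n\) fits the same frame. Under (T1) one can take \(k'\le n\).

*Proof.* If \(k>n\), a path reading \(1^k\) contains a cycle of length at most \(n\). Removing it gives \(k'\in K_q\) with \(k-n\le k'<k\). Under (T1) the instance stays positive. Under (T2) it stays positive if \(k>\|G\|+n\). Repeat. ∎

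**Lemma 7.** Let \((G,k)\) fit a frame and let \(S\subseteq V(G)\). Then \((G[U],k)\) fits the frame for some \(U\supseteq S\) with \(|U|\le2n^4+2|S|\).

*Proof.* Let \(U\) consist of \(V_0\), \(S\), and one neighbour of each non-isolated vertex of \(S\). A vertex of \(U\setminus V_0\) that is isolated in \(G[U]\) is isolated in \(G\). ∎

## 3. Proof of Theorem 1(a)–(c)

**(a)** In a run for a positive instance, replace every vertex name by the least element of its class. The result is a run. Its graph arises from the old one by merges and has at most \(n^2+\pi\) vertices. Lemmas 4 and 6 then bound \(k\). If \(P\in\mathrm{NP}\), we can guess this instance and verify it in nondeterministic exponential time, using Lemma 5.

**(b)** Suppose first that some frame with \(K_q\ne\emptyset\) has a rectangle \(A\times B\) with \(A\) infinite. Choose \(k\in K_q\) and \(b\in B\cap V_0\). Extend \(G_0\) by attaching \(f(k)\) new vertices from \(A\) as leaves to \(b\). This instance is positive and fits the frame.

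This situation has a polynomial-size certificate: the frame, a number in \(K_q\), and a large number in a side. One part of the reduction guesses such a certificate. If the certificate is correct, it outputs a fixed positive instance.

If there is no such frame, then in every instance fitting a frame all vertices outside \(V_0\) are small. So every accepted graph has at most \(2n^4+n^2\) vertices. By Lemma 6, if a positive instance is accepted, then so is one of polynomial size. The other part of the reduction guesses an instance of that size, verifies acceptance by Lemma 5, and outputs it.

**(c)** Apply Lemma 4, then Lemma 7 with \(S=\emptyset\), then Lemma 6. This shows that \(P\) has small witnesses. ∎

## 4. Local problems

### 4.1 Definition

The following definition is in the spirit of Pilipczuk's existential counting modal logic with connectivity [Pil]. A *scheme* consists of:

- a finite set \(\Gamma\) of colours and a finite set \(\Lambda\) of labels;
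- functions \(\mathrm{out}:\Gamma\times\Lambda\to\mathbb N\) and \(\mathrm{in}:\Gamma\times\Lambda\to\mathbb N\cup\{*\}\);
- a symmetric relation \(R\subseteq\Gamma^2\);
- pairwise disjoint sets \(\Lambda_1,\dots,\Lambda_s\subseteq\Lambda\) such that \(\sum_{\lambda\in\Lambda_j}\mathrm{out}(\gamma,\lambda)\le1\) for all \(\gamma,j\);
- a Presburger formula \(\Phi\) with one free variable for each colour and one for \(k\).

A *certificate* for \((G,k)\) consists of a colouring \(c:V(G)\to\Gamma\) and a choice of some edges, called *arcs*, each with one direction and one label. It must satisfy:

- **(C1)** Each vertex \(v\) has exactly \(\mathrm{out}(c(v),\lambda)\) outgoing and \(\mathrm{in}(c(v),\lambda)\) incoming arcs with label \(\lambda\). The value \(*\) allows any number.
- **(C2)** Every edge \(uv\) that is not an arc has \((c(u),c(v))\in R\).
- **(C3)** For each \(j\), the arcs with labels in \(\Lambda_j\) contain no directed cycle.
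- **(C4)** The sizes of the colour classes, together with \(k\), satisfy \(\Phi\).

A problem is *local* if, for some fixed scheme, its positive instances are exactly those that have a certificate. Examples are given in Section 5.

We now prove Theorem 1(d). We describe a positive instance by a polynomial-size explicit part together with multiplicities of vertex types. Two standard ideas are used: extra colours to rule out parallel edges, as in [PH], and balance equations with a connectivity condition, as in [VSS, KSVZ].

Fix a scheme. Choose \(d\ge1\) such that, for every colour, the sum of all its out-values and finite in-values is at most \(d\).

A *solution* for a frame consists of a number \(k\in K_q\), a finite coloured set \(V\) with \(V_0\subseteq V\subseteq\mathbb N\), and labelled arcs on \(V\). There must be no loops and at most one arc between any two vertices. We require (C1), (C3), (C4) and:

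- **(S1)** The ends of each arc are adjacent in \(G_0\) or linked. Each edge of \(G_0\) that carries no arc has its pair of colours in \(R\).
- **(S2)** Each \(v\in V\setminus V_0\) is incident with an arc, or satisfies \(v\approx v\), or satisfies \(v\approx u\) for some \(u\in V\) with \((c(u),c(v))\in R\).

A certificate of an instance that fits the frame gives a solution. Conversely, given a solution, form the graph on \(V\) whose edges are those of \(G_0\), those under the arcs, and one edge \(uv\) for each \(v\) that needs the last alternative of (S2). This instance is positive and fits the frame. By Lemma 4, it remains to decide in NP whether some frame has a solution.

### 4.2 Bounding the degrees

**Lemma 8.** If a frame has a solution, then it has one with a set \(H\) of *hubs*, where \(V_0\subseteq H\subseteq V\) and \(|H|=O(n^4)\), such that:

1. every vertex outside \(H\) is large and is incident with at most \(d+1\) arcs;
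2. the vertex \(u\) in (S2) can always be taken in \(H\).

*Proof.* Each vertex with an incoming arc *protects* one such arc. Call an arc \(u\to v\) with label \(\lambda\) *loose* if it is unprotected, \(v\notin V_0\), and \(\mathrm{in}(c(v),\lambda)=*\). The ends of a loose arc are linked. Fix a rectangle \(A\times B\) containing \((u,v)\), and call \(\kappa=(\lambda,A\times B)\) the *kind* of the arc. There are \(O(n^3)\) kinds.

For each kind \(\kappa\), order the distinct heads of the loose arcs of that kind. If \(\lambda\in\Lambda_j\), order them by nondecreasing *depth*, the length of the maximal directed \(\Lambda_j\)-path starting at the vertex. Otherwise use any order. Let \(H_\kappa\) consist of the first \(d\) heads, or all of them if there are fewer.

Let \(H'\) consist of the vertices of all sets \(H_\kappa\) and their out-neighbours. Let \(H\) consist of:

- the vertices of \(H'\) and their out-neighbours;
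- \(V_0\) and all small vertices of \(V\);
- for each side \(B\) and each colour, one vertex of that colour in \(V\cap B\), if there is one.

Out-degrees are at most \(d\), so \(|H|=O(n^4)\). The last item gives assertion 2.

Now process, one at a time, the loose arcs \(u\to v\) with \(v\notin H\). Let \(\kappa=(\lambda,A\times B)\) be the kind of the arc. Then \(u\notin H'\) and \(|H_\kappa|=d\). Arcs with tails in \(H'\) are never changed, so no arc leads from \(H_\kappa\) to \(u\). Also \(u\notin H_\kappa\), and \(u\) has at most \(d-1\) other outgoing arcs. Hence some \(h\in H_\kappa\) is not joined to \(u\) by an arc. Replace \(u\to v\) by \(u\to h\), keeping the label.

The result is again a solution:

- (C1) holds because both \(v\) and \(h\) have in-value \(*\) for \(\lambda\).
- (C3) holds because the original depth still decreases strictly along every \(\Lambda_j\)-arc.
- (C4) is unaffected.
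- (S1) holds because \((u,h)\in A\times B\) and \(uv\) is not an edge of \(G_0\).
- (S2) holds because \(u\) keeps an arc and \(v\) keeps its protected arc.

At the end, no vertex outside \(H\) has an incoming loose or redirected arc. Such a vertex is therefore incident with at most \(d+1\) arcs. ∎

### 4.3 Blueprints

Take a solution as in Lemma 8. Call an arc *inner* if neither end is a hub. The inner arcs form a graph of maximum degree at most \(d+1\). Greedily give each non-hub one of \((d+1)^2+1\) *shades*, so that vertices at distance one or two in this graph have different shades.

For each inner arc \(u\to v\), fix a rectangle \(A\times B\) containing \((u,v)\). The *sort* of the arc is \((\lambda,A\times B,\alpha,\beta)\), where \(\lambda\) is its label and \(\alpha,\beta\) are the shades of \(u,v\).

The *shape* of a non-hub records:

- its colour and its shade;
- each arc between it and a hub, by hub, direction and label;
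- one *port*, consisting of a sort and a direction, for each incident inner arc.

A shape lists at most \(d+1\) arcs and ports, so there are only polynomially many shapes.

A *type* is a shape together with a large number \(x<n^2+\pi\). It is *valid* if:

- **(V1)** Its arcs and ports obey (C1) for its colour.
- **(V2)** The hubs it lists are distinct and linked to \(x\).
- **(V3)** For each outgoing port of sort \((\lambda,A\times B,\alpha,\beta)\), we have \(x\in A\) and the type has shade \(\alpha\). For each incoming port of such a sort, we have \(x\in B\) and the type has shade \(\beta\). The shades at the far ends of its ports differ from each other and from its own shade.
- **(V4)** It has an arc or a port, or \(x\approx x\), or \(x\) is linked to a hub whose colour is \(R\)-related to its own.

A *blueprint* consists of:

- a frame and a number \(k\);
- a finite coloured set \(H\supseteq V_0\) of hubs;
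- labelled arcs on \(H\), with no loops and at most one arc between any two hubs;
- a list of valid types \(\tau\), with integer multiplicities \(z_\tau\ge1\).

Arcs and ports listed in \(\tau\) are counted \(z_\tau\) times.

For each \(j\), define a digraph \(\Delta_j\) whose nodes are the hubs and the listed types. It contains the \(\Lambda_j\)-arcs among hubs and the \(\Lambda_j\)-arcs listed in types. It also contains \(\tau\to\tau'\) whenever \(\tau\) has an outgoing port and \(\tau'\) has an incoming port of the same sort, with label in \(\Lambda_j\). A node is a *root* if its colour prescribes no outgoing \(\Lambda_j\)-arc.

A blueprint must satisfy:

- **(B1)** The arcs among hubs satisfy (S1). Counting all arcs, every hub satisfies (C1), and every hub outside \(V_0\) satisfies (S2) with \(u\in H\).
- **(B2)** Each sort has equally many outgoing and incoming ports.
- **(B3)** We have \(k\in K_q\). The colour counts, with multiplicities, satisfy \(\Phi\) together with \(k\).
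- **(B4)** In each \(\Delta_j\), every node can reach a root.

**Lemma 9.** If some frame has a solution, then there is a blueprint whose description, apart from \(k\) and the \(z_\tau\), has polynomial size.

*Proof.* Use the solution above, renamed so that hub names have polynomially many bits. For each shape that occurs, choose one vertex of that shape and let \(x\) be the least element of its class. This gives a valid type \(\tau\). Let \(z_\tau\) be the number of vertices of that shape.

Conditions (B1)–(B3) are inherited from the solution. The maximal \(\Lambda_j\)-path from any vertex projects to a walk in \(\Delta_j\) that ends in a root. This gives (B4). ∎

**Lemma 10.** Every blueprint yields a solution for its frame.

*Proof.* For each type \(\tau\), create \(z_\tau\) vertices with fresh names from the infinite class of its number \(x\). Add their listed arcs to and from hubs. By (B2), we can match the outgoing and incoming ports of each sort. Turn each matched pair into an arc.

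For every choice of matchings, (V2) and (V3) exclude loops and two arcs between the same vertices. They also show that the ends of the new arcs are linked. So (C1), (C4), (S1) and (S2) hold for every choice. It remains to achieve (C3). The sets \(\Lambda_j\) are disjoint, so they involve disjoint sorts, and we may treat each \(j\) separately.

Fix \(j\) and consider only \(\Lambda_j\)-arcs. Every out-degree is at most one, so directed cycles are pairwise disjoint. Let the *rank* \(r(v)\) be the distance in \(\Delta_j\) from the node of \(v\) to the set of roots.

Choose the matchings to minimise the number of cycles, and suppose that this number is positive. Subject to that, minimise the least rank of a vertex on a cycle. Let \(u\) attain this least rank, and let \(u\to v\) be its arc on its cycle \(C\). Then \(r(u)\ge1\).

If \(u\) or \(v\) is a hub, then by (B1) or (V1) the node of \(v\) is the only out-neighbour of the node of \(u\) in \(\Delta_j\). This gives \(r(v)=r(u)-1\), a contradiction.

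So \(u\to v\) is an inner arc, of some sort \(\sigma\). By the definition of rank, some vertex \(v'\) with \(r(v')=r(u)-1\) has an incoming port of sort \(\sigma\). Let \(u'\to v'\) be the arc using that port. By the choice of \(u\), the vertex \(v'\) lies on no cycle. Hence neither does \(u'\).

Replace the two arcs by \(u\to v'\) and \(u'\to v\). This destroys \(C\). A new cycle must use one of the new arcs. If it uses \(u'\to v\), it then follows \(C\) to \(u\) and also uses \(u\to v'\). So there is at most one new cycle, and it contains \(v'\).

Thus either the number of cycles falls, or it stays the same and the least rank on a cycle falls. Both outcomes contradict our choice. ∎

*Proof of Theorem 1(d).* Guess a blueprint as in Lemma 9, except for \(k\) and the \(z_\tau\). Also guess the class of \(k\), and check that it is contained in \(K_q\).

Given that all \(z_\tau\ge1\), the validity of the types, (B4), and conditions (S1) and (S2) for hubs do not depend on the multiplicities. Check them in polynomial time.

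The remaining conditions on \(k\) and the \(z_\tau\) are linear equations and inequalities, together with the fixed formula \(\Phi\) applied to linear terms. By quantifier elimination we may take \(\Phi\) to be existential. So these conditions form an existential Presburger formula of polynomial size. Satisfiability of such formulas is in NP [BT]. Lemmas 9 and 10 prove correctness. ∎

## 5. Proof of Corollary 3

The problems in rows (b) and (c) of [WF, Table 1] are in NP and fall under Theorem 1(b) and (c). Vertex Cover, Emptiness (edgelessness) and \(\ell\)-Path Cover are tame and closed under vertex deletion.

**Local problems.** Colours can mark a vertex set \(S\). Zero in- and out-values can confine a label to arcs between prescribed colours. We use the following building blocks.

- To describe a *rooted spanning forest* of \(G[S]\), use one label subject to (C3). Each non-root of \(S\) has one outgoing arc into \(S\), and in-values on \(S\) are \(*\). Bounding the number of roots bounds the number of components of \(G[S]\).
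- To say that \(G[S]\) *is a forest*, also forbid all other edges inside \(S\), using \(R\).
- To say that \(S\) is *dominating*, give every vertex outside \(S\) one arc into \(S\).
- To say that \(S\) is a *vertex cover*, forbid edges outside \(S\).

With \(\Phi\) bounding cardinalities, these blocks show that the following problems are local: Tree, Connectedness, Partition Into Connected Components, Dominating Set, Connected Dominating Set, Connected Vertex Cover and Connected Feedback Vertex Set. Four further problems are local:

- *Max-Leaf Spanning Tree.* Use a spanning forest with one root. Add colours that force degree one in the forest, and require at least \(k\) vertices of these colours.
- *Large Vertex Degree* (some vertex has degree at least \(k\)). Use one centre and at least \(k\) vertices with an arc to it.
- *Perfect Matching.* Give each vertex exactly one incident arc.
- *Hamiltonian Cycle.* Use a spanning directed path, enforced by (C1), (C3) and a unique last vertex. Add an arc with a second label from its last vertex to its first.

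Theorem 1(d) applies to all of these. Three problems remain.

**Clique.** By Lemma 6 we may assume \(k\le n\). Lemma 7, with \(S\) a \(k\)-clique, gives small witnesses.

**Diameter.** Let a positive instance \((G,k)\) fit a frame. Let \(U\) consist of \(V_0\) and one representative of each nonempty set \(A\cap B\cap V(G)\), where \(A,B\) are sides, possibly equal. Let \(G'\) be the graph on \(U\) with the edges of \(G_0\) and all edges between distinct linked vertices. Every vertex of \(U\setminus V_0\) is linked to a vertex of \(V_0\), so \((G',k)\) fits the frame.

Consider a path of \(G\) between vertices of \(U\). Fix a rectangle for each of its edges outside \(G_0\). An internal vertex outside \(U\) lies in two sides, one for each of its path edges. Replace it by the representative for those two sides. Consecutive vertices are now equal or adjacent in \(G'\). Hence the diameter has not increased. The problem satisfies (T2), so Lemma 6 gives small witnesses.

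**Connected Feedback Edge Set.** This asks for at most \(k\) edges that form a connected subgraph and meet every cycle. For positive instances with small \(k\), apply Lemma 7 with \(S\) the set of ends of these edges. This gives a witness of polynomial size.

A large \(k\) can be increased arbitrarily within its class. So \(M\) accepts a positive instance with large \(k\) exactly when it accepts an instance with large \(k\) in which at most one component contains a cycle. This property is local: \(G[S]\) has at most one component, \(G-S\) is a forest, and no edge joins the two. Apply Theorem 1(d) to \(M\) restricted to \(k\ge n^2\).

**Hardness.** Hamiltonian Cycle, Clique and \(\ell\)-Path Cover [LY] are themselves NP-hard.

For the other problems, we use the NP-hardness of deciding whether \(r\ge2\) given unary automata accept a common word [SM, Gal]. Let their sets of accepted lengths be \(Z_0,\dots,Z_{r-1}\). Build \(M\) that reads \(k=r\) and then, for each \(i<r\), one pair \((i,3r+x_i)\) with \(x_i\in Z_i\).

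The instance is positive for Tree, Large Vertex Degree and Max-Leaf Spanning Tree exactly when all \(x_i\) are equal. For the two connected feedback problems, the same holds after adding a triangle on \(i,r+i,2r+i\) for each \(i\) and taking \(k=4r\). ∎

## 6. Proof of Theorem 2

In this section all problems are independent of \(k\), and all automata read \(k=0\).

### (i) A NEXP-complete case

Membership in NEXP will follow from Theorem 1(a). By padding, fix a NEXP-complete language \(L\subseteq\{0,1\}^+\) that is accepted in nondeterministic time \(O(2^\ell)\) on inputs of length \(\ell\).

**The graphs.** For \(z=z_1\cdots z_\ell\), let \(T_z\) be the disjoint union of cycles of lengths \(4i+2z_i+4\), for \(1\le i\le\ell\). Its isomorphism type determines \(z\).

Let \(B_z\) be \(T_z\) plus a universal vertex. Number its vertices \(1,\dots,m\), with \(1\) universal. Then \(m\) is odd, \(m\ge9\), and \(\ell<m=O(\ell^2)\). The closed neighbourhoods in \(B_z\) are pairwise distinct.

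Define a graph \(D_z\) on \(C=\{c_i^s:1\le i\le m,\ s\in\{0,1\}\}\). For \(i\ne j\), join \(c_i^s\) to \(c_j^s\) if \(ij\in E(B_z)\), and to \(c_j^{1-s}\) otherwise. A *transversal* is a subset of \(C\) containing exactly one vertex of each pair \(\{c_i^0,c_i^1\}\). We need two facts.

1. *The closed neighbourhoods in \(D_z\) are \(2m\) distinct transversals.* Indeed, \(N[c_i^s]\) contains \(c_1^s\), which determines \(s\). It contains \(c_j^s\) exactly when \(j\in N_{B_z}[i]\), which determines \(i\). Note that \(N[c_i^0]\) and \(N[c_i^1]\) are complementary.

2. *The isomorphism type of \(D_z\) determines \(z\).* The open neighbourhood of \(c_1^s\) induces the 2-regular graph \(T_z\). For \(i\ne1\), let \(j\) be a neighbour of \(i\) in \(T_z\). The adjacent vertices \(c_i^s,c_j^s\) have \(m-5\ge4\) common neighbours of the form \(c_h^{1-s}\). So the open neighbourhood of \(c_i^s\) is not 2-regular.

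Obtain \(G_z\) from \(D_z\) as follows. For each transversal that is not a closed neighbourhood in \(D_z\), add one vertex whose neighbourhood is that transversal. Then \(v\mapsto N[v]\cap C\) is a bijection from \(V(G_z)\) to the transversals. In particular, \(G_z\) has \(2^m\) vertices.

**The problem.** Let \(P_0\) be the set of graphs that have vertices \(u,v\), possibly equal, at distance at most two and with \(N[u]\cup N[v]=V\). Merging does not increase distances, so \(P_0\) is merge-closed. Put

\[
P=P_0\cup\{G: G\cong G_z\text{ for some }z\in L\}.
\]

Then \(P\in\mathrm{NP}\): for the second part, guess \(z\), an isomorphism, and an accepting computation of length \(O(2^\ell)=O(|V(G)|)\).

To see that \(P\) is merge-closed, let \(u\ne v\) be vertices of \(G_z\). Their transversals differ. So, after possibly exchanging \(u\) and \(v\), there is an \(i\) with \(c_i^0\in N[u]\) and \(c_i^1\in N[v]\). The pair \(c_i^0,c_i^1\) dominates \(G_z\). After merging \(u\) and \(v\), its image still dominates and is at distance at most two. So the merged graph lies in \(P_0\).

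**The reduction.** Name the vertices of \(C\) by \(0,\dots,2m-1\), and let \(p_i\) be the \(i\)-th prime. The automaton \(M_z\) first reads the edges of \(D_z\). It then reads any sequence of pairs

\[
(c_i^s,x)\quad\text{with } x\ge2m \text{ and } x\equiv s\pmod{p_i}.
\]

It can be built in polynomial time. By the Chinese remainder theorem, it accepts a copy of \(G_z\). So it accepts a member of \(P\) if \(z\in L\).

For the converse, let \(G\) be any graph accepted by \(M_z\). Then \(G[C]=D_z\), and the neighbourhood of every other vertex is contained in a transversal.

First, \(G\notin P_0\). Suppose that \(u,v\) witness the contrary. The sets \(N[u]\cap C\) and \(N[v]\cap C\) cover \(C\), so they are complementary transversals. In particular \(u\ne v\). Every edge has an end in \(C\), so \(u,v\) are non-adjacent. Hence they have a common neighbour, which must lie outside \(C\). This forces \(u,v\in C\), and fact 1 gives \(\{u,v\}=\{c_i^0,c_i^1\}\) for some \(i\). But these two vertices have no common neighbour.

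Second, suppose \(G\cong G_{z'}\). Identify the two graphs, and let \(m'\) and \(C'\) belong to \(z'\). We compare degrees:

- Vertices in \(C'\) have degree \(2^{m'-1}-1\), and all others have degree \(m'\).
- Vertices in \(C\) have degree at least \(m-1\), and all others have degree at most \(m\).

If \(m>m'\), then \(m-1>m'\) because both are odd. This gives \(C\subseteq C'\), which is impossible by size. So \(m\le m'<2^{m'-1}-1\). This gives \(C'\subseteq C\), and hence \(C'=C\). By fact 2, \(z'=z\).

Thus \(M_z\) accepts a member of \(P\) exactly when \(z\in L\). ∎

### (ii) Which operations suffice

If \(O\) contains merge or vertex deletion, decidability follows from Theorem 1(a) with Lemma 5, or from Theorem 1(c).

For the converse, let \(P\) consist of the graphs \(G\) with the following property: whenever \(G\) has a cycle of length \(\ell\), the \(\ell\)-th Turing machine halts on empty input within \(|V(G)|\) steps. This problem is decidable. Separate, add-leaf and edge deletion create no cycle and remove no vertex, so they preserve \(P\).

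Given \(\ell\ge3\), build an automaton that lists an \(\ell\)-cycle and then any number of leaves attached to one of its vertices. It accepts a member of \(P\) exactly when the \(\ell\)-th machine halts. ∎

### (iii) Maximal planar graphs

The idea is to read a triangulated sphere as a van Kampen diagram.

There is a finitely presented group with undecidable word problem [Nov, Boo]. Realise it as the fundamental group of a finite connected simplicial complex \(Z\). After barycentric subdivision, every clique in the 1-skeleton of \(Z\) spans a simplex. Let the vertices of \(Z\) be \(0,\dots,N-1\). It is undecidable whether a closed edge path \(w=w_0w_1\cdots w_{r-1}w_0\), with \(r\ge3\), is null-homotopic.

Given \(w\), put \(\varphi(i)=w_i\) for \(i<r\), and \(\varphi(x)=x\bmod N\) for \(x>r\). The automaton \(M_w\) first lists the wheel with rim \(0,\dots,r-1\) and centre \(r\). It then reads any sequence of pairs \((x,y)\) with \(x,y\ne r\) such that \(\varphi(x)\) and \(\varphi(y)\) are equal or adjacent. This is a regular condition, and \(M_w\) is computable from \(w\).

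Suppose \(M_w\) accepts a maximal planar graph. Draw it on the sphere, so that all faces are triangles. The rim bounds a closed disc that avoids the centre and is a union of faces. The map \(\varphi\) sends the vertices of each such face to a clique, and hence into a simplex. So \(\varphi\) extends to a continuous map from the disc to \(Z\) with boundary \(w\). Thus \(w\) is null-homotopic.

Conversely, suppose \(w\) is null-homotopic. Then there is a continuous map to \(Z\) from a triangulated disc bounded by the rim, equal to \(w\) on the boundary. By the relative simplicial approximation theorem [Zee], the disc has a subdivision that leaves the boundary unchanged and carries a simplicial map \(\psi\) to \(Z\) equal to \(w\) on the boundary.

Give the interior vertices distinct names \(x>r\) with \(\varphi(x)=\psi(x)\). Adding the centre gives a simplicial triangulation of the sphere. Its graph is maximal planar and is accepted by \(M_w\). This proves undecidability.

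Finally, let \(P_2\) say that \(G\) has an orientation with all out-degrees at most five and that \(|E|=3|V|-6\). This problem is local: colours record out-degrees, and \(R=\emptyset\). Every planar graph is 5-degenerate, so it has such an orientation. Hence a graph with at least three vertices is maximal planar exactly when it is planar and lies in \(P_2\). All graphs accepted by \(M_w\) have at least four vertices, so the same reduction applies to \(P_1\cap P_2\). ∎
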